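\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Removable trees in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $k$-connected triangle-free graph of minimum degree at least $k+m-1$ contains a copy of any given tree on $m\ge 3$ vertices whose deletion leaves a $k$-connected graph. This is best possible for all $k$ and $m$, so it determines the threshold in Mader's removable tree problem for triangle-free graphs and for bipartite graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when fewer than $k$ are deleted. A \emph{copy} of a tree $T$ in $G$ is a subgraph isomorphic to $T$, not necessarily induced. When $k$ is understood, a copy is \emph{removable} if deleting its vertices leaves a $k$-connected graph.

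Let $T$ be a tree on $m\ge3$ vertices. If $G$ is $(k+m)$-connected, we can build a copy of $T$ one leaf at a time, and every copy is removable. On the other hand, for $d=k+m-2$ the graph $K_{d,d}$ is $k$-connected with minimum degree $d$. Deleting a star on $m$ vertices from it leaves only $k-1$ vertices in one colour class, so no such star is removable. Thus minimum degree $k+m-2$ does not suffice, even in bipartite graphs.

We show that, in the absence of triangles, one more is enough and no extra connectivity is needed.

\begin{theorem}\label{main}
Let $k\ge1$ and let $T$ be a tree on $m\ge3$ vertices. Every $k$-connected triangle-free graph of minimum degree at least $k+m-1$ contains a removable copy of $T$.
\end{theorem}

So the least minimum degree that forces a removable copy of every $m$-vertex tree in a $k$-connected triangle-free graph is exactly $k+m-1$. The same holds for bipartite graphs. The triangle-free problem was studied by Chu, Fujita, Park and Ryu \cite{CFPR}, who proved that $2k+3m-4$ suffices. Ma, Liu, Zhang and Hong \cite{MLZH} treated paths with a pendant vertex attached.

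The problem goes back to Chartrand, Kaugars and Lick \cite{CKL}, who showed that minimum degree $\lfloor 3k/2\rfloor$ forces a removable vertex. Mader \cite{Mader} extended this to paths and proposed the following.

\begin{conjecture}[Mader]\label{mader}
Every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a removable copy of every tree on $m$ vertices.
\end{conjecture}

Hong and Liu \cite{HL} proved this for $k\le3$, and Liu, Ying and Hong \cite{LYH} obtained the bound $3k+4m-6$ for all $k$. For bipartite graphs, Luo, Tian and Wu \cite{LTW} predicted that the coefficient of $k$ drops to one.

\begin{conjecture}[Luo, Tian and Wu]\label{ltw}
Let $T$ be a tree whose colour classes have sizes $s\le t$. Every $k$-connected bipartite graph of minimum degree at least $k+t$ contains a removable copy of $T$.
\end{conjecture}

Hong, Wu and Liu confirmed this for $k\le 3$ (see \cite{CFPR}). Since $t\le m-1$, Conjecture~\ref{ltw} predicts that $k+m-1$ suffices for every tree of order $m$. Theorem~\ref{main} proves that prediction, in the larger class of triangle-free graphs. We do not prove Conjecture~\ref{ltw} in full. For an individual tree our bound is $k+t+(s-1)$, which has the conjectured dependence on $k$ but is too large by $s-1$.

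Our proof shares the idea of an extremal choice followed by rerouting with the argument that DeVos and Nurse \cite{DN}, building on Tutte \cite{Tutte}, used for cycles through two edges in signed graphs. They cross a small separation by replacing one side with a small piece that offers the same connections. They then choose a negative cycle whose distinguished bridge is as large as possible, and reroute the cycle through any leftover bridge. We choose part of a tree, and a small cut, so that as little of the graph as possible lies on the near side. We reserve a piece of that side which offers the necessary connections, and reroute the tree through what is left.

The rerouting step, Lemma~\ref{tree}, adapts the counting argument behind the recent proof of the Erd\H{o}s--S\'os conjecture. That proof is due to GPT-6 Astra and was simplified by Riordan and Scott and by Wood (see \cite{LN} for references). The vertex orderings and the two injections come from that argument. We add the possibility of using parts of the tree that are already built. Re-embedding a tree to enlarge the remaining graph is also the method of \cite{HL}. The use of minimal sides follows Mader \cite{Mader}, and the way we exploit the absence of triangles follows Thomassen \cite{Thomassen}. The proof below is self-contained.

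\section{Reduction to one side of a cut}

For a set $X$ of vertices in a graph $H$, let $N_H(X)$, or just $N(X)$, be the set of vertices outside $X$ with a neighbour in $X$. We call these the \emph{neighbours} of $X$. A \emph{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$.

Fix a set $S$ of $k$ vertices. The \emph{slack} of a separation $(A,B)$ of a graph containing $S$ is
\[ |A\cap B|-\min\{|A\cap S|,|B\cap S|\}. \]
A set $W\subseteq V(H)\setminus S$ \emph{links} $S$ if no separation of $H[W\cup S]$ has negative slack. Restricting separations shows that a superset of a linking set also links $S$.

A \emph{side} of a $k$-connected graph $H$ is a nonempty set $F$ with $|N(F)|=k$ and $F\cup N(F)\ne V(H)$. Suppose that $H$ has at least $k+2$ vertices and that $H-z$ is not $k$-connected. Then $V(H-z)$ has a partition $\{F_1,Z,F_2\}$ with $|Z|=k-1$, with $F_1,F_2$ nonempty, and with no edge between $F_1$ and $F_2$. Both $F_1$ and $F_2$ are sides of $H$.

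The next observation says that, as long as we keep a linking set, any new damage is confined to a smaller part of the graph.

\begin{observation}\label{confine}
Let $G$ be a graph and let $Y\subseteq V(G)$ be such that $G-Y$ is $k$-connected. Let $F$ be a side of $G-Y$ and put $S=N_{G-Y}(F)$.
\begin{enumerate}
\item If $|F|\ge k$, then $F$ links $S$.
\item Let $W\subseteq F$ link $S$, and let $Y'\cup\{z\}\subseteq Y\cup(F\setminus W)$ with $z\notin Y'$. Suppose that $G-Y'$ is $k$-connected with at least $k+2$ vertices, and that $G-Y'-z$ is not $k$-connected. Then $G-Y'$ has a side $F'$ with $|Y'|+|F'|<|Y|+|F|$.
\end{enumerate}
\end{observation}

\begin{proof}
For the first part, let $(A,B)$ be a separation of $G[F\cup S]$. If $F\subseteq A\cap B$, then $|A\cap B|\ge k$ and the slack is nonnegative. Otherwise we may assume that $F\setminus B\neq\emptyset$. In $G-Y$, the set $(A\cap B)\cup(S\setminus B)$ separates $F\setminus B$ from the vertices outside $F\cup S$. It therefore has size at least $k$, which gives $|A\cap B|\ge|B\cap S|$.

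For the second part, take a partition $\{F_1,Z,F_2\}$ of $V(G-Y'-z)$ as above. Put $S_i=S\cap F_i$ and assume that $|S_1|\le|S_2|$. Restrict $(F_1\cup Z,F_2\cup Z)$ to $W\cup S$. Since $W$ links $S$, we obtain
\[ |Z\cap W|\ge|S_1|. \]
Let $P=F_1\setminus(Y\cup F\cup S)$. In $G-Y$ the set $P$ has no neighbour in $F$, and hence none in $Y'\cup\{z\}$. So its neighbours in $G-Y$ lie in $S_1\cup(Z\setminus F)$, a set of size at most $|Z|=k-1$. As $G-Y$ is $k$-connected, $P$ is empty.

It follows that $F_1\setminus S_1$, $Y'$, $\{z\}$ and $Z\cap W$ are disjoint subsets of $Y\cup F$. Hence
\[ |Y|+|F|\ \ge\ |F_1|-|S_1|+|Y'|+1+|Z\cap W|\ \ge\ |F_1|+|Y'|+1, \]
and we may take $F'=F_1$.
\end{proof}

Two tasks remain. We must find a linking set $W$ that costs each other vertex of $F$ at most $k$ neighbours. We must then find a copy of $T$ in $Y\cup(F\setminus W)$.

\section{Proofs}

We begin with two facts about slack.

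\begin{observation}\label{slack}
Let $H$ be a graph, let $S\subseteq V(H)$ have size $k$, and suppose that $F=V(H)\setminus S$ links $S$.
\begin{enumerate}
\item If $Q\subseteq F$ and $F\setminus Q$ does not link $S$, then $H$ has a separation $(A,B)$ of slack at most $|Q|-1$ with $Q\subseteq A\cap B$.
\item Let $I\subseteq F$ and $K=N(I)$. Let $(A,B)$ be a separation of $H$ of slack $\epsilon$, and put $Z=A\cap B\cap I$. Then
\[ |Z|\le|K\setminus A|+\epsilon\qquad\text{and}\qquad N(I\setminus B)\subseteq Z\cup(K\cap A). \]
In particular, $|N(I\setminus B)|\le|K|+\epsilon$.
\end{enumerate}
\end{observation}

\begin{proof}
For the first part, add $Q$ to both sets in a separation of $H-Q$ of negative slack.

For the second, consider the separation $(A\cup I\cup K,\,B\setminus I)$. Its two sets have $|A\cap B|-|Z|+|K\setminus A|$ vertices in common, and they contain $A\cap S$ and $B\cap S$ respectively. Its slack is thus at most $\epsilon-|Z|+|K\setminus A|$. This slack is nonnegative, which gives the inequality. The inclusion holds because every neighbour of $I\setminus B$ lies both in $A$ and in $I\cup K$.
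\end{proof}

The following lemma contains the main use of our hypothesis on triangles.

\begin{lemma}\label{edge}
Let $H$ be triangle-free, let $S\subseteq V(H)$ have size $k$, and suppose that $F=V(H)\setminus S$ links $S$. Let $I\subseteq F$ be minimal among the nonempty sets with at most $k$ neighbours, and suppose that every vertex of $I$ has degree at least $k+1$. Then there are adjacent $y,y'\in I$ such that $F\setminus\{y,y'\}$ links $S$.
\end{lemma}

\begin{proof}
Suppose not, and put $K=N(I)$. Every nonempty proper subset of $I$ has at least $k+1$ neighbours. Adjacent vertices have no common neighbour, so
\begin{equation}\tag{$*$}
|P|+|N(P)|\ge2k+2\quad\text{whenever $P\subseteq I$ contains both ends of an edge.}
\end{equation}
For each edge $e$ of $H[I]$, Observation~\ref{slack} gives a separation $(A_e,B_e)$ of slack at most $1$ such that $Z_e=A_e\cap B_e\cap I$ contains both ends of $e$. Call a nonempty set $P\subseteq I$ \emph{tight} if $|N(P)|=k+1$ and $N(P)\cap I$ contains both ends of an edge. Note that a tight set is a proper subset of $I$.

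\bigskip
\noindent(1) For every edge $e$ of $H[I]$ we have $|Z_e|\le k/2+1$. If $I\setminus B_e$ is nonempty, then it is tight, $Z_e\subseteq N(I\setminus B_e)$, and $|Z_e|=|K\setminus A_e|+1$. The same holds with $A_e$ and $B_e$ interchanged.
\bigskip

By Observation~\ref{slack}, $|Z_e|\le1+\min\{|K\setminus A_e|,|K\setminus B_e|\}$. These two subsets of $K$ are disjoint, which proves the first assertion. If $I\setminus B_e$ is nonempty, then it is a proper subset of $I$, and so
\[ k+1\le|N(I\setminus B_e)|\le|Z_e|+|K\cap A_e|\le|K|+1\le k+1. \]
Equality holds throughout, and (1) follows.

Every vertex of $I$ has a neighbour in $I$, so $(*)$ gives $|I|\ge k+2$. Hence $I\ne Z_e$ for each edge $e$ of $H[I]$, and by (1) a tight set exists. Let $P$ be a minimal tight set.

\bigskip
\noindent(2) The graph $H[P]$ is connected, and $|P|\ge k+1$.
\bigskip

The vertex set of a component of $H[P]$ has at least $k+1$ neighbours, all in $N(P)$. It is therefore tight, and so it equals $P$. No vertex of $P$ is adjacent to both ends of an edge in $N(P)$. Thus each vertex of $P$ has at most $k$ neighbours in $N(P)$, and so has a neighbour in $P$. Now $(*)$ gives $|P|\ge k+1$.

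\bigskip
\noindent(3) For every edge $e$ of $H[P]$ we have $Z_e\subseteq P$, and there is a set $K_e\subseteq K$ with $|Z_e|=|K_e|+1$ and $N(K_e)\cap I\subseteq Z_e$.
\bigskip

By (1) and (2) we have $|P|>|Z_e|$, so we may assume that $Q=I\setminus B_e$ meets $P$. The set $Q$ is tight by (1). Put
\[ D=\big((P\cup N(P))\cap(Q\cup N(Q))\big)\setminus(P\cap Q). \]
Then $D$ contains $N(P\cap Q)$ and both ends of $e$. By inclusion and exclusion,
\[ |D|+|N(P\cup Q)|=|N(P)|+|N(Q)|=2k+2. \]
If $|D|\le k+1$, then $N(P\cap Q)=D$, so $P\cap Q$ is tight. This is impossible, since $P\cap Q$ is a proper subset of $P$. Hence $|N(P\cup Q)|\le k$, and the minimality of $I$ gives $P\cup Q=I$.

Thus $I\cap B_e\subseteq P$, and in particular $Z_e\subseteq P$. If $I\setminus A_e$ were nonempty, then by (1) it would be a tight proper subset of $P$. So $I\subseteq A_e$. Take $K_e=K\setminus A_e$. All neighbours of $K_e$ lie in $B_e$, so those in $I$ lie in $Z_e$. Together with (1), this proves (3).

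\bigskip
Call a pair $(Z,J)$ \emph{closed} if $Z\subseteq P$, $J\subseteq K$ and $N(J)\cap I\subseteq Z$. Coordinatewise unions and intersections of closed pairs are closed. If $(Z,J)$ is closed and $Z\ne\emptyset$, then $I\setminus Z$ is a nonempty proper subset of $I$ whose neighbours lie in $Z\cup(K\setminus J)$. Consequently $|Z|\ge|J|+1$. It follows that if two closed pairs satisfy $|Z|=|J|+1$ and their first coordinates meet, then their union also satisfies $|Z|=|J|+1$.

Since $H[P]$ is connected, we may combine the pairs $(Z_e,K_e)$ of (3) one at a time to obtain a closed pair $(P,J)$ with $|P|=|J|+1$. Every vertex of $J$ has a neighbour in $I$, and that neighbour is in $P$. So $J\subseteq N(P)\setminus I$. As $P$ is tight, this set has at most $k-1$ vertices. Thus $|P|\le k$, contrary to (2).
\end{proof}

We can now carry out the first task.

\begin{lemma}\label{reserve}
Let $H$ be triangle-free, let $S\subseteq V(H)$ have size $k$, and suppose that $F=V(H)\setminus S$ is nonempty and links $S$. If every vertex of $F$ has degree at least $k+1$, then there is a proper subset $W$ of $F$ that links $S$ and is such that every vertex of $F\setminus W$ has at most $k$ neighbours in $W\cup S$.
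\end{lemma}

\begin{proof}
Choose $W\subseteq F$ linking $S$ with $|W|$ minimum and, subject to this, with $H[W\cup S]$ having as many edges as possible. Since $|N(F)|\le k$, Lemma~\ref{edge} applies to some subset of $F$, and so $W\ne F$.

Suppose that some $v\in F\setminus W$ has at least $k+1$ neighbours in $W\cup S$. Put $F'=W\cup\{v\}$, which links $S$, and work from now on in $H'=H[F'\cup S]$. Call $y\in F'$ \emph{spare} if $F'\setminus\{y\}$ links $S$. The vertex $v$ is spare. By the second condition on $W$, every spare vertex has degree at least that of $v$, and so at least $k+1$.

Choose $I\subseteq F'$ minimal among the sets that contain a spare vertex and have at most $k$ neighbours. This is possible because $F'$ is such a set. Let $x\in I$ be spare.

We claim that every vertex of $I$ is spare. If $y\in I$ is not, then by Observation~\ref{slack} there is a separation $(A,B)$ of $H'$ of slack $0$ with $y\in A\cap B$. We cannot have $x\in A\cap B$, as deleting $x$ would then make the slack negative. So we may assume that $x\in I\setminus B$. This is a proper subset of $I$, and by Observation~\ref{slack} it has at most $k$ neighbours. That contradicts the choice of $I$ and proves the claim.

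Hence $I$ is minimal among all nonempty sets with at most $k$ neighbours, and its vertices have degree at least $k+1$. Applying Lemma~\ref{edge} to $H'$ gives a linking set of size $|F'|-2=|W|-1$, a contradiction.
\end{proof}

For the second task we have no lower bound on the degrees of the vertices already chosen for the tree. The next lemma shows that none is needed.

\begin{lemma}\label{tree}
Let $T$ be a tree on $m\ge2$ vertices, rooted at a leaf $r$. Let $L\subseteq V(T)\setminus\{r\}$ contain all descendants of each of its vertices. Let $H$ be a graph with $V(H)\cap V(T)=L$ that contains $T[L]$ as a subgraph. If $F=V(H)\setminus L$ is nonempty and every vertex of $F$ has degree at least $m-1$ in $H$, then $H$ contains a copy of $T$.
\end{lemma}

\begin{proof}
Say that $v\in F$ \emph{misses} $x\in V(T)$ unless $x\in L$ and $vx\in E(H)$. A \emph{branch} at $u\in V(T)$ is a subtree consisting of $u$, some of its children, and all descendants of those children.

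Let $U$ be a branch at $u$, let $v\in F$, and let $P\subseteq F\setminus\{v\}$. We say that $U$ \emph{fits} $(v,P)$ if there is an embedding of $U$ in $H$ that sends $u$ to $v$, and sends every other vertex $x$ either into $P$ or, provided $x\in L$, to itself. The following facts are immediate.
\begin{enumerate}
\item[(a)] Let $U_1,U_2$ be branches at $u$ with only $u$ in common. If they fit $(v,P_1)$ and $(v,P_2)$ respectively, and $P_1\cap P_2=\emptyset$, then $U_1\cup U_2$ fits $(v,P_1\cup P_2)$.
\item[(b)] Let $u$ have exactly one child $c$ in $U$. If $v$ does not miss $c$, then $U$ fits $(v,\emptyset)$. If $w\in F$ is adjacent to $v$, and $U-u$ fits $(w,P)$ with $v\notin P$, then $U$ fits $(v,P\cup\{w\})$.
\end{enumerate}

Let $n=|F|$. A \emph{mark} is a pair $(\pi,i)$, where $\pi=(v_0,\dots,v_{n-1})$ is an ordering of $F$ and $v_0v_i\in E(H)$. The mark is \emph{bad} for $U$ if $U$ does not fit $(v_0,\{v_1,\dots,v_{i-1}\})$. Let $\beta(U)$ be the number of marks that are bad for $U$. For $x\in V(T)$, let $\mu(x)$ be the number of orderings in which $v_0$ misses $x$.

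\bigskip
\noindent(1) Every branch $U$ at $u$ satisfies $\beta(U)\le\sum_{x\in V(U)\setminus\{u\}}\mu(x)$.
\bigskip

We use induction on $|V(U)|$. If $U$ is a single vertex, no mark is bad.

Suppose that $u$ has exactly one child $c$ in $U$. For each ordering that has a bad mark, discard the bad mark with the largest $i$. By (b), the first vertex of such an ordering misses $c$, so at most $\mu(c)$ marks are discarded. For each remaining bad mark $(\pi,i)$ there is a later one in the same ordering, so $U$ does not fit $(v_0,\{v_1,\dots,v_i\})$. By (b), $U-u$ does not fit $(v_i,\{v_1,\dots,v_{i-1}\})$. Interchanging $v_0$ and $v_i$ therefore gives a mark that is bad for $U-u$. This map is injective, so $\beta(U)\le\mu(c)+\beta(U-u)$, and (1) follows by induction.

Now suppose that $u$ has at least two children in $U$. Write $U=U_1\cup U_2$, where $U_1,U_2$ are smaller branches at $u$ with only $u$ in common. Let $(\pi,i)$ be bad for $U$ but not for $U_1$. Let $j\ge0$ be least such that $U_1$ fits $(v_0,\{v_1,\dots,v_j\})$, and note that $j<i$. By (a), $U_2$ does not fit $(v_0,\{v_{j+1},\dots,v_{i-1}\})$. So if we put
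\[ \pi'=(v_0,\ v_{j+1},\dots,v_i,\ v_1,\dots,v_j,\ v_{i+1},\dots,v_{n-1}), \]
then $(\pi',i-j)$ is a mark that is bad for $U_2$.

From this new mark we can recover $j$. It is the least number such that $U_1$ fits $(v_0,P)$ when $P$ consists of the $j$ entries following the marked position. We can then recover $(\pi,i)$. Hence $\beta(U)\le\beta(U_1)+\beta(U_2)$, and (1) follows by induction.

\bigskip
Suppose that $H$ contains no copy of $T$, and let $c$ be the child of $r$. By (b), every vertex of $F$ misses $c$. Also by (b), for no mark $(\pi,i)$ does $T-r$ fit $(v_i,\{v_1,\dots,v_{i-1}\})$. Interchanging $v_0$ and $v_i$ is a bijection on the marks, so every mark is bad for $T-r$.

Let $d(v)$ be the degree of $v$ in $H[F]$. The number of marks is $(n-1)!\sum_{v\in F}d(v)$. A vertex $v\in F$ misses exactly $m-1-|N_H(v)\cap L|\le d(v)$ vertices of $T-r$, and one of them is $c$. So (1) gives
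\[ (n-1)!\sum_{v\in F}d(v)=\beta(T-r)\le\sum_{x\in V(T)\setminus\{r,c\}}\mu(x)\le(n-1)!\sum_{v\in F}(d(v)-1). \]
Since $F$ is nonempty, this is a contradiction.
\end{proof}

It remains to make the extremal choice and put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ satisfy the hypotheses, and suppose that no copy of $T$ is removable. Since $G$ is triangle-free, it has at least $2(k+m-1)\ge k+m+2$ vertices.

Root $T$ at a leaf, and list its vertices as $t_1,\dots,t_m$ so that each vertex comes before its parent. A \emph{partial copy} is the vertex set of a copy of $T[\{t_1,\dots,t_j\}]$ in $G$, for some $0\le j\le m-1$. Given any copy of $T$, delete its vertices in this order until the graph first fails to be $k$-connected. This yields a partial copy $Y'$ and a further vertex $z$ of the copy such that $G-Y'$ is $k$-connected and $G-Y'-z$ is not. We call $(Y',z)$ the \emph{first failure} of the copy. The graph $G-Y'$ has at least $k+2$ vertices, and so it has a side.

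The graph $G$ contains a copy of $T$, since its minimum degree is at least $m-1$. We may therefore choose a partial copy $Y$ with $G-Y$ $k$-connected, and a side $F$ of $G-Y$, so that $|Y|+|F|$ is minimum. Put $S=N_{G-Y}(F)$.

Every vertex of $F$ has at most $m-2$ neighbours in $Y$. This is clear if $|Y|\le m-2$. If $|Y|=m-1$, then $Y$ spans a tree on at least two vertices, and no vertex is adjacent to both ends of one of its edges. Thus every vertex of $F$ has degree at least $k+1$ in $G[F\cup S]$.

In particular, $F$ contains two adjacent vertices. They have no common neighbour, so $|F|\ge k+2$. By Observation~\ref{confine}, $F$ links $S$. Apply Lemma~\ref{reserve} to $G[F\cup S]$ to obtain a proper subset $W$ of $F$ that links $S$ and is such that every vertex of $F\setminus W$ has at most $k$ neighbours in $W\cup S$.

All neighbours of a vertex of $F$ lie in $Y\cup F\cup S$. So every vertex of the nonempty set $F\setminus W$ has degree at least $m-1$ in $H=G[Y\cup(F\setminus W)]$. Identify $Y$ with $L=\{t_1,\dots,t_{|Y|}\}$. This set omits the root and contains all descendants of each of its vertices. By Lemma~\ref{tree}, $H$ contains a copy of $T$.

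Let $(Y',z)$ be the first failure of this copy. Then $Y'\cup\{z\}\subseteq Y\cup(F\setminus W)$, so by Observation~\ref{confine} the graph $G-Y'$ has a side $F'$ with $|Y'|+|F'|<|Y|+|F|$. This contradicts the choice of $Y$ and $F$.
\end{proof}

\end{document}
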